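\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage{thmtools,thm-restate}

\declaretheorem[name=Theorem]{theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\newtcolorbox{problembox}[1]{colback=white,boxrule=0.6pt,
  before upper={\textsc{#1}\par\smallskip}}

\newcommand{\MFI}{\textsc{Minimum Fill-in}}
\newcommand{\WMFI}{\textsc{Weighted Minimum Fill-in}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\mf}{\operatorname{mf}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Minimum Fill-in up to Twins:\\ Linear Kernels for Weighted and Sparse Graphs}
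\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a graph, \MFI{} asks whether adding at most $k$ edges can make it
chordal. The problem models sparse Gaussian elimination. Its smallest
published kernel, due to Natanzon, Shamir and Sharan [SIAM J.\ Comput., 2000],
has $\Oh(k^2)$ vertices. Fomin, Philip and Villanger [Algorithmica, 2015]
obtained $\Oh(k)$ vertices on planar graphs, and $\Oh(k^{3/2})$ vertices on
graphs that exclude a minor or have bounded degeneracy.

We reduce every instance, in polynomial time, to an equivalent one with
$\Oh(k)$ classes of true twins. In other words, the vertex-weighted problem,
where adding $uv$ costs $w(u)w(v)$, has a kernel with $\Oh(k)$ vertices on
general graphs. In particular, \MFI{} can be compressed to $\Oh(k^2)$ bits.

For the unweighted problem we also give a kernel that is an induced subgraph
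with $\Oh(\omega k)$ vertices, where $\omega$ is the clique number. This is a
linear-vertex kernel on every hereditary class of bounded clique number,
including both sparse families above. On graphs excluding a minor, it improves
the approximation factor from $\Oh(\sqrt{\OPT}\log\OPT)$ to $\Oh(\log\OPT)$.
\end{abstract}

\section{Introduction}

Gaussian elimination on a sparse symmetric matrix turns some zero entries into
nonzero ones, and their number depends heavily on the order of the pivots.
Finding the best order amounts to adding as few edges as possible to a graph so
that it becomes chordal \cite{Rose72}. This is the \MFI{} problem, also called
\textsc{Chordal Completion}, and it is NP-complete \cite{Yan81}. We consider
its parameterized form, in which the input is a pair $(G,k)$ and the parameter
$k$ bounds the number of added edges.

The problem was among the first to be studied from the viewpoint of
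kernelization. Kaplan, Shamir and Tarjan \cite{KST99} proved it fixed-parameter
tractable and gave a kernel with $\Oh(k^3)$ vertices. Natanzon, Shamir and
Sharan \cite{NSS00} lowered the bound to $2k^2+4k$. Their kernel is the first
step of the subexponential algorithm of Fomin and Villanger \cite{FV13}, and to
our knowledge no smaller kernel has been published; see also the survey
\cite{ALM+20}.

More is known for sparse inputs. Fomin, Philip and Villanger \cite{FPV15} gave
kernels with $\Oh(k)$ vertices on planar graphs, and with $\Oh(k^{3/2})$
vertices on $K_h$-minor-free and on $d$-degenerate graphs. They deduced
approximation factors of $\Oh(\log\OPT)$ for planar graphs and
$\Oh(\sqrt{\OPT}\log\OPT)$ for $K_h$-minor-free graphs.

Ordering software usually works with a weighted form of the problem. Vertices
with the same closed neighborhood, called \emph{twins} here and
\emph{indistinguishable nodes} in that literature, are merged into one vertex
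whose weight records their number \cite{Ash95,OSS21}. Adding an edge $uv$ then
costs $w(u)w(v)$. We call this problem \WMFI; unit weights give back the
original problem.

The bounds above leave three questions open.
\begin{enumerate}[(Q1)]
\item Does the problem have a linear-vertex kernel on general graphs?
\item Does the linear kernel for planar graphs extend to graphs that exclude a
minor, or to graphs of bounded degeneracy?
\item Does the logarithmic approximation for planar graphs extend to graphs
that exclude a minor?
\end{enumerate}
We answer (Q2) and (Q3) affirmatively, and we answer (Q1) affirmatively for
\WMFI. For the unweighted problem this settles (Q1) only up to twins: we bound
the number of twin classes linearly, but the classes may together still contain
$\Theta(k^2)$ vertices.

\subsection{Our Results and Techniques}

Our main result applies to all graphs. Like all algorithms in this paper, it is
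deterministic.

\begin{restatable}{theorem}{twintheorem}\label{thm:twins}
There is a polynomial-time algorithm that turns an instance $(G,k)$ of \MFI{}
into an equivalent instance $(G',k')$ such that $k'\le k$ and $G'$ has $\Oh(k)$
twin classes, each of size at most $k+1$. The output can be encoded in
$\Oh(k^2)$ bits.
\end{restatable}

For comparison, the adjacency matrix of the kernel of \cite{NSS00} takes
$\Oh(k^4)$ bits. In terms of weights, Theorem~\ref{thm:twins} reads as follows.

\begin{restatable}{theorem}{weightedtheorem}\label{thm:weighted}
\WMFI{} admits a kernel with $\Oh(k)$ vertices.
\end{restatable}

Say that a vertex $v$ \emph{witnesses} a non-edge $xy$ if $x,v,y$ are
consecutive on a chordless cycle. The kernels of \cite{KST99,NSS00} keep up to
$2k$ witnesses for each relevant pair. We instead compute a maximum matching
between witnesses and pairs, a device that Bandyapadhyay et al.\ \cite{BLL+26}
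use in their kernel for \textsc{Metric Violation Distance}. It yields $\Oh(k)$
\emph{core} vertices and $\Oh(k)$ \emph{core} pairs such that all other
vertices witness core pairs only.

One would now like to add every set of pairs that has sufficiently many
witnesses of its own. This is not safe, because new edges create new chordless
cycles. Take a cycle $x,z,y,p,q$ and a vertex $b$ adjacent to all of it except
$z$. Give weight $1$ to $z$, weight $4$ to $x$ and $y$, and a large weight $L$
to $p$, $q$ and $b$. The $L$ copies of $b$ witness exactly the $16$ copies of
$xy$. Yet adding these pairs forces a total cost of at least $16+4L$, whereas
making $z$ universal is a solution of cost $3L$. The witnesses in this example
form a clique, and our two reduction steps treat nonadjacent and adjacent
witnesses in different ways.

Section~\ref{sec:frames} deals with nonadjacent witnesses. We arrange the graph
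in a tree decomposition in which every non-core vertex is adjacent to
everything in its bags. If too many bags are not cliques, we find a set of core
pairs, each with ten cycles through its ends that run on both sides of a
separator. A solution that omits some of these pairs can be repaired by
extending subtrees in its intersection model and then deleting all edges across
the separators. A charging argument shows that more edges are deleted than
created. We may therefore add the pairs, and eventually only $\Oh(k)$ bags are
not cliques. Earlier rules that add edges safely include the one of Bodlaender,
Heggernes and Villanger \cite{BHV11} for minimal separators that miss a single
edge. Ours places no bound on the number of missing edges.

Section~\ref{sec:kernel} deals with the large cliques of witnesses that remain.
We rewire them instead of deleting them. If two vertices of a separator are
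adjacent to all of it, then exchanging their neighborhoods on one side does not
change the optimum. Such exchanges let us sort the non-core vertices along the
tree, after which they have only $\Oh(k)$ different closed neighborhoods.

When there are no large cliques, the first step suffices. This answers (Q2).

\begin{restatable}{theorem}{sparsetheorem}\label{thm:sparse}
Given a graph $G$ with clique number $\omega$ and an integer $k$, one can in
polynomial time either conclude that $(G,k)$ is a NO-instance of \MFI, or find
a set $Y$ of $\Oh(\omega k)$ vertices such that $G[Y]$ and $G$ have the same
optimum. Moreover, every solution for $G[Y]$ can be turned in polynomial time
into a solution for $G$ that is no larger.
\end{restatable}

The output is an induced subgraph, so it stays in any hereditary class that
contains the input. The theorem also covers dense classes such as bipartite
graphs. Section~\ref{sec:sparse} proves it, and answers (Q3) by running nested
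dissection on the kernel (Corollary~\ref{cor:approx}).

\section{Preliminaries}

A \emph{hole} is an induced cycle of length at least four, and a graph is
\emph{chordal} if it has no hole. A \emph{fill} of $G$ is a set $F$ of
non-edges such that $G+F$ is chordal, and $\mf(G)$ is the minimum size of a
fill. For a vertex set $C$, we write $N(C)$ for its set of neighbors outside
$C$, and $N[C]=C\cup N(C)$. Vertices $u,v$ are \emph{twins} if $N[u]=N[v]$.
Since chordality can be tested in polynomial time, we assume $k\ge1$.

\begin{problembox}{Weighted Minimum Fill-in}
\textbf{Input:} A graph $G$, weights $w:V(G)\to\mathbb Z_{>0}$, and an integer $k$.\\
\textbf{Parameter:} $k$.\\
\textbf{Question:} Does $G$ have a fill $F$ with $\sum_{uv\in F}w(u)w(v)\le k$?
\end{problembox}

The \emph{blow-up} of $(G,w)$ replaces each vertex $v$ by a clique of $w(v)$
twins. The following equivalence is standard.

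\begin{lemma}\label{lem:blowup}
The minimum cost of a fill of $(G,w)$ equals the minimum size of a fill of its
blow-up.
\end{lemma}

\begin{proof}
No hole contains two twins, so a fill of $G$ of cost $c$ blows up to a fill of
size $c$. Conversely, take a fill $F$ of the blow-up and choose one copy of
each vertex independently and uniformly at random. The pairs of $F$ between
chosen copies form a fill of $G$, and its expected cost is $|F|$.
\end{proof}

We use two classical facts. First, a graph is chordal if and only if it is the
intersection graph of subtrees of a tree \cite{Gav74}. For the second, say that
$G$ is \emph{glued} from two induced subgraphs $G_1,G_2$ if $G=G_1\cup G_2$ and
$V(G_1)\cap V(G_2)$ is a clique, possibly empty. A graph glued from two chordal
graphs is chordal \cite{Dir61}. Hence a fill of $G_1$ and a fill of $G_2$
together form a fill of $G$. Since a fill of $G$ restricts to disjoint fills of
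$G_1$ and $G_2$, we get
\begin{equation}\label{eq:glue}
\mf(G)=\mf(G_1)+\mf(G_2).
\end{equation}

For a vertex $v$, let $\Pi(v)$ be the set of non-edges $xy$ such that
$x,y\in N(C)$ for some component $C$ of $G-N[v]$. These are exactly the pairs
that $v$ witnesses, so $\Pi(v)=\emptyset$ if and only if $v$ lies on no hole.
The sets $N(C)$ go back to Lekkerkerker and Boland \cite{LB62}. We record two
well-known consequences of the definition.

\begin{observation}\label{obs:witness}
If $F$ is a fill of $G$ with no pair incident with $v$, then $\Pi(v)\subseteq F$.
\end{observation}

\begin{proof}
Let $x,y\in N(C)$ be nonadjacent in $G+F$. A shortest $x,y$-path of $G+F$ with
interior in $C$ forms a hole together with $v$, a contradiction.
\end{proof}

\begin{observation}\label{obs:nohole}
If $v$ lies on no hole of $G$, then every fill of $G-v$ contains a fill of $G$,
which can be found in polynomial time. In particular, $\mf(G-v)=\mf(G)$.
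\end{observation}

\begin{proof}
For each component $C$ of $G-N[v]$ the set $N(C)$ is a clique, so $G$ arises by
gluing the graphs $G[N[C]]$ to $G[N[v]]$. Keep the pairs of the fill that lie
inside $N(v)$ or inside some $N[C]$. They make all these graphs chordal, since
$v$ is universal in $G[N[v]]$.
\end{proof}

Finally, we need the expansion lemma.

\begin{lemma}[\cite{Tho10}; see {\cite[Chapter~2]{CFK+15}}]\label{lem:expansion}
Let $q\ge1$ be an integer. Consider a bipartite graph with nonempty sides $Q$
and $K$, where $|K|\ge q|Q|$ and no vertex of $K$ is isolated. In polynomial
time one can find a nonempty set $Q'\subseteq Q$ and pairwise disjoint sets
$U_\rho\subseteq N(\rho)$ of size $q$, for $\rho\in Q'$, such that
$\bigcup_{\rho\in Q'}U_\rho$ has no neighbor outside $Q'$.
\end{lemma}

\paragraph{Tree decompositions.}
A tree decomposition $(T,\beta)$ of $G$ assigns a \emph{bag}
$\beta(t)\subseteq V(G)$ to every node $t$ of a rooted tree $T$. Every edge of
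$G$ lies in a bag, and the nodes whose bags contain a vertex $v$ form a
nonempty subtree $T_v$. We write $\tp(v)$ for the node of $T_v$ closest to the
root. Two nodes are \emph{incomparable} if neither is an ancestor of the other.

Let $\varepsilon=pt$ be an edge of $T$, where $p$ is the parent of $t$. Its
\emph{adhesion} is $\beta(p)\cap\beta(t)$. A vertex $v$ is \emph{inside}
$\varepsilon$ if $T_v$ is contained in the subtree rooted at $t$, and
\emph{outside} $\varepsilon$ if $T_v$ is disjoint from that subtree. All other
vertices lie in the adhesion. We say that $\varepsilon$ \emph{separates} two
vertices if one is inside and the other is outside. Such vertices share no bag,
and so are nonadjacent in $G$.

\section{A Decomposition with Few Active Bags}\label{sec:frames}

Both kernels work with the following structure.

\begin{definition}\label{def:frame}
A \emph{frame} of $G$ consists of a set $A$ of \emph{core vertices}, a set $H$
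of non-edges with both ends in $A$, called \emph{core pairs}, and a tree
decomposition $(T,\beta)$ of $G$. Vertices not in $A$ are called \emph{free}.
We require that
\begin{enumerate}[(F1)]
\item a free vertex is adjacent to all other vertices of every bag containing it;
\item every non-edge contained in an adhesion belongs to $H$;
\item no bag is contained in the bag of a neighboring node.
\end{enumerate}
A node is \emph{active} if its bag is not a clique.
\end{definition}

The goal of this section is a frame with $\Oh(k)$ core vertices and $\Oh(k)$
active nodes. We begin by making the core small.

\begin{lemma}\label{lem:frame}
In polynomial time one can either conclude that $\mf(G)>k$, or compute a frame
of $G$ with $|A|\le6k$ and $|H|\le3k$.
\end{lemma}

\begin{proof}
Form the bipartite graph between the vertices and the non-edges of $G$ in which
$v$ is adjacent to the members of $\Pi(v)$. By Observation~\ref{obs:witness}, a
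fill $F$ together with the ends of its pairs is a vertex cover of this graph,
of size at most $3|F|$. Compute a minimum vertex cover from a maximum matching.
If its size exceeds $3k$, then $\mf(G)>k$. Otherwise, let $A$ consist of the
vertices in the cover and the ends of the pairs in the cover, and put
\[
H:=\bigcup_{b\notin A}\Pi(b).
\]
All pairs of $H$ are in the cover. So they have both ends in $A$, and we have
$|A|\le6k$ and $|H|\le3k$.

Adding $\Pi(b)$ is one step of the triangulation algorithm of Berry et al.\
\cite{BBH+06}. The next claim shows that these steps do not interfere with one
another for free vertices $b$.

\begin{claim}\label{clm:parallel}
Let $b$ be free and let $C$ be a component of $G-N[b]$. Then no pair of $H$ has
one end in $C$ and the other outside $N[C]$.
\end{claim}

\begin{proof}
Suppose that $x\in C$, $y\notin N[C]$ and $xy\in\Pi(b')$ for a free vertex
$b'$. Let $C'$ be a component of $G-N[b']$ with $x,y\in N(C')$. Since $b'$ is
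adjacent to both $x$ and $y$, it lies in $N(C)\subseteq N(b)$. Hence
$b\notin C'$. An $x,y$-path with interior in $C'$ has an interior vertex in
$N(C)$, so $b$ has a neighbor in $C'$. Thus $b$ and $x$ are nonadjacent
vertices of $N(C')$, which gives $bx\in\Pi(b')\subseteq H$. This contradicts
$b\notin A$.
\end{proof}

We now decompose $G+H$ along clique separators, as in \cite{Tar85}. Start with
the single bag $V(G)$, and maintain a tree decomposition of $G+H$ whose
adhesions are cliques of $G+H$. Suppose that a bag $X$ contains a free vertex
$b$ and a vertex $c\notin N[b]$. Let $C$ be the component of $G-N[b]$
containing $c$, and replace $X$ by two adjacent bags $X\cap N[C]$ and
$X\setminus C$. Their intersection lies in $N(C)$, which is a clique of $G+H$.
By Claim~\ref{clm:parallel}, every clique of $G+H$ contained in $X$ lies in one
of the two new bags. So all edges remain covered, and each old neighbor of $X$
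can be reattached without changing its adhesion.

The vertices $b$ and $c$ are nonadjacent in $G+H$, so $X$ was their only common
bag, and now they have none. The process therefore ends after at most
$|V(G)|^2$ steps, at which point (F1) and (F2) hold. To obtain (F3), repeatedly
contract a node into a neighbor whose bag contains its own. This creates no new
bag and no new adhesion.
\end{proof}

Fix a frame, and call a node \emph{plain} if it is not $\tp(a)$ for any
$a\in A$. Let $t$ be plain and active. By (F1), every non-edge in $\beta(t)$
has both ends in $A$. So $t$ has a parent, whose bag contains both ends, and
the non-edge belongs to $H$ by (F2). By (F3) we can fix a vertex $b_t$ with
$\tp(b_t)=t$. This vertex is free, and hence adjacent to all other vertices of
$\beta(t)$.

A \emph{candidate} is a plain active node that either has no active child, or
has exactly one active child and that child is plain.

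\begin{observation}\label{obs:count}
A frame with $c$ candidates has at most $3|A|+2c$ active nodes.
\end{observation}

\begin{proof}
Consider the rooted forest induced by the active nodes. At most $|A|+c$ of its
nodes are non-plain or candidates, and these include all its leaves. Hence at
most $|A|+c$ nodes have two or more active children. Every remaining node is
the parent of a non-plain node, and there are at most $|A|$ such parents.
\end{proof}

The next lemma is the heart of the paper. It turns an excess of candidates into
pairs that can safely be added. We state it for induced subgraphs as well,
which will be needed in Section~\ref{sec:sparse}.

\begin{lemma}\label{lem:force}
Given a frame with more than $40|H|$ candidates, one can compute in polynomial
time a nonempty set $H'\subseteq H$ and a set $W$ of at most $42|H'|$ vertices,
including the ends of the pairs of $H'$, with the following property. For every
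$Y$ with $W\subseteq Y\subseteq V(G)$, any fill of $G[Y]$ can be turned in
polynomial time into a fill of $G[Y]$ that contains $H'$ and is no larger.
\end{lemma}

\begin{proof}
Let $t$ be a candidate and let $e$ be a non-edge in $\beta(t)$. We say that $e$
\emph{passes} $t$ if the bag of some child of $t$ contains both ends of $e$,
and that $e$ \emph{stops} at $t$ otherwise. The nodes whose bags contain both
ends of $e$ form a subtree. Hence the candidates at which $e$ stops are
pairwise incomparable.

Form a bipartite graph between $Q:=H\times\{\mathsf{stop},\mathsf{pass}\}$ and
the candidates. Join $t$ to $(e,\mathsf{stop})$ if $e$ stops at $t$, and to
$(e,\mathsf{pass})$ if $e$ passes $t$. No candidate is isolated, so
Lemma~\ref{lem:expansion} applies with $q=20$. It gives a set $Q'$ and sets
$U_\rho$, whose union we denote by $U$. Let $H'$ be the set of pairs that occur
in $Q'$. Since $U$ has no neighbor outside $Q'$, every non-edge in the bag of a
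node of $U$ belongs to $H'$.

\medskip\noindent\emph{Gates.}
A \emph{gate} $\gamma$ for a pair $xy\in H'$ consists of an edge
$\varepsilon_\gamma$ of $T$, a set of \emph{inner guards} and a set of
\emph{outer guards}, such that
\begin{enumerate}[(G1)]
\item the adhesion of $\varepsilon_\gamma$ contains $x$ and $y$ and is a clique of $G+H'$;
\item the inner guards are inside $\varepsilon_\gamma$ and the outer guards are outside it;
\item each of the two sets of guards is connected in $G$, and contains a
neighbor of $x$ and a neighbor of $y$.
\end{enumerate}
We construct ten gates for every $e=xy\in H'$.

Suppose first that $(e,\mathsf{stop})\in Q'$. Split $U_{(e,\mathsf{stop})}$
into ten pairs $(t,s)$. The \emph{stop gate} of $(t,s)$ has the edge from $t$
to its parent, the inner guard $b_t$ and the outer guard $b_s$. Both guards are
adjacent to $x$ and $y$. The vertex $b_s$ is outside the edge because $s$ and
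$t$ are incomparable.

Otherwise $(e,\mathsf{pass})\in Q'$. Choose ten nodes of
$U_{(e,\mathsf{pass})}$, and let $t$ be one of them. Its unique active child
$t'$ is plain and has $x,y\in\beta(t')$. The \emph{pass gate} of $t$ has the
edge $tt'$ and the inner guard $b_{t'}$. Its \emph{main} outer guard is a
vertex $u\in\beta(t)\setminus\beta(t')$, which exists by (F3). This vertex may
be nonadjacent to some $z\in\{x,y\}$. In that case $uz$ stops at $t$, because
$u\notin\beta(t')$ and the bags of all other children are cliques. Therefore
$(uz,\mathsf{stop})\in Q'$. For each such $z$ we choose a node $s\ne t$ of
$U_{(uz,\mathsf{stop})}$, and add $b_s$ as a \emph{borrowed} outer guard. This
guard is adjacent to $u$ and $z$. It is outside $tt'$ because $uz$ stops at
both $s$ and $t$, so that these nodes are incomparable.

In both cases (G2) and (G3) hold. So does (G1), as the adhesion contains $x,y$
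and lies in $\beta(t)$ with $t\in U$. A gate has at most four guards. We let
$W$ consist of all guards and the ends of the pairs of $H'$, so
$|W|\le42|H'|$.

A vertex may guard many gates, but only a few in any one direction. Say that a
gate $\gamma$ \emph{covers} an ordered pair of vertices $(g,v)$ if $g$ is a
guard of $\gamma$ and $\varepsilon_\gamma$ separates $g$ from $v$.

\begin{claim}\label{clm:load}
Every ordered pair $(g,v)$ is covered by at most four gates.
\end{claim}

\begin{proof}
The sets $U_\rho$ are disjoint, so each node of $U$ defines at most one gate,
alone or as a member of a pair. We show that for each of the four roles that
$g$ can play, at most one gate covers $(g,v)$.
\begin{itemize}
\item If $g$ is a guard of a stop gate, then $\tp(g)$ is one of the two nodes
defining that gate.
\item If $g$ is the inner guard of the pass gate of $t$, then $t$ is the parent
of $\tp(g)$.
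\item If $g$ is the main outer guard of the pass gate of $t$, then $tt'$ is the
first edge of the shortest path from $T_g$ to $T_v$ in $T$.
\item If $g$ is borrowed by the pass gate of $t$, then $\tp(g)$ lies in
$U_{(f,\mathsf{stop})}$ for a unique pair $f$. This pair stops at $t$, and $t$
is an ancestor of $\tp(v)$. The nodes at which $f$ stops are incomparable, so
there is only one such $t$.\qedhere
\end{itemize}
\end{proof}

\noindent\emph{The exchange.}
Let $Y\supseteq W$, let $F$ be a fill of $G[Y]$, and put $J:=G[Y]+F$. Represent
$J$ as the intersection graph of subtrees $(R_v)_{v\in Y}$ of a tree $R$. Let
$M:=H'\setminus F$ be the set of missing pairs. Write each $e\in M$ as
$x_ey_e$, and let $\pi_e$ be the shortest path in $R$ from $R_{x_e}$ to
$R_{y_e}$, including its two end nodes.

For all $e\in M$ simultaneously, extend the subtree of $x_e$ by $\pi_e$. The
new intersection graph $J'$ is chordal and contains $J$ and $H'$. Below, $R_v$
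always denotes the subtree before this extension. Call a pair of vertices
\emph{split} if the edge of some gate separates it, and obtain $J''$ from $J'$
by deleting all split pairs. A pair that lies in a bag is never split, so $J''$
contains $G[Y]+H'$.

The graph $J''$ is chordal. To see this, perform the deletions one gate at a
time. By (G1), the vertices of $Y$ in the adhesion of the gate form a clique at
every stage. So each step produces a graph glued from two induced subgraphs of
the previous one.

Let $X$ be the set of split pairs in $F$, and let $N:=E(J'')\setminus E(J)$.
The fill defined by $J''$ has size $|F|-|X|+|N|$, so the following claim
completes the proof.

\begin{claim}\label{clm:charge}
$|N|\le|X|$.
\end{claim}

\begin{proof}
Let $\gamma$ be a gate for $e\in M$. By (G3), the subtrees $R_g$ of its inner
guards have a connected union that meets both $R_{x_e}$ and $R_{y_e}$. The same
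holds for its outer guards. Since $R$ is a tree, both unions contain $\pi_e$.
Thus
\begin{equation}\label{eq:guards}
\text{every node of $\pi_e$ lies in $R_g$ for an inner guard $g$ and for an
outer guard $g$ of $\gamma$.}
\end{equation}
Note also that if a gate covers $(g,v)$ and $R_g$ meets $R_v$, then $gv\in X$.

Partition $N$ into $M$, $N_1$ and $N_2$ as follows. The set $N_1$ consists of
the pairs of $N\setminus M$ that can be written as $x_ev$, where $e\in M$ and
$R_v$ meets $\pi_e$. Every pair of the remaining set $N_2$ can be written as
$x_ex_f$, where $e,f\in M$ and $\pi_e$ meets $\pi_f$. Fix one such expression
for each pair. No pair of $N_1\cup N_2$ is an edge of $G+H'$.

We first assign ten triples $(\gamma,g,v)$ to every pair of $M\cup N_1$, such
that $\gamma$ covers $(g,v)$ and $gv\in X$.
\begin{itemize}
\item Let $e\in M$. For each gate $\gamma$ for $e$, apply \eqref{eq:guards} to
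the end of $\pi_e$ in $R_{x_e}$. This gives an inner guard $g$ and an outer
guard $v$, and we assign $(\gamma,g,v)$ to $e$. Here $x_ev\in E(J)$.
\item Let $x_ev\in N_1$, and let $\gamma$ be a gate for $e$. By (G1), the
vertex $v$ is not in the adhesion of $\varepsilon_\gamma$, so it is inside or
outside that edge. By \eqref{eq:guards}, some guard $g$ on the opposite side
has $R_g\cap R_v\ne\emptyset$. We assign $(\gamma,g,v)$ to $x_ev$. Here
$x_ev\notin E(J)$.
\end{itemize}
A triple determines the pair to which it is assigned. Indeed, $\gamma$
determines $e$, and the pair is $e$ if $x_ev\in E(J)$ and $x_ev$ otherwise.
Each pair of $X$ can be ordered in two ways, so Claim~\ref{clm:load} gives
\[
10\,(|M|+|N_1|)\le8\,|X|.
\]

Now let $x_ex_f\in N_2$, and fix a node $r$ common to $\pi_e$ and $\pi_f$.
Consider any of the $100$ choices of a gate $\gamma$ for $e$ and a gate
$\gamma'$ for $f$. Their edges are different, since otherwise $x_ex_f$ would be
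an edge of $G+H'$ by (G1). Use \eqref{eq:guards} to choose a guard $g$ of
$\gamma$ with $r\in R_g$, on the side of $\varepsilon_\gamma$ that does not
contain $\varepsilon_{\gamma'}$. Choose a guard $g'$ of $\gamma'$
symmetrically. Both edges separate $g$ from $g'$. Hence $\gamma$ covers
$(g,g')$, $\gamma'$ covers $(g',g)$, and $gg'\in X$. By Claim~\ref{clm:load}, a
pair of $X$ arises in this way from at most $16$ sets $\{\gamma,\gamma'\}$, and
each such set determines $x_ex_f$. Therefore
\[
100\,|N_2|\le16\,|X|.
\]
Altogether, $|N|\le(0.8+0.16)\,|X|\le|X|$.
\end{proof}

All steps take polynomial time, and the lemma follows.
\end{proof}

Applying the lemma exhaustively gives the decomposition we were after.

\begin{proposition}\label{prop:main}
In polynomial time one can either conclude that $\mf(G)>k$, or compute
\begin{itemize}
\item a set $F_0$ of at most $k$ non-edges,
\item a set $W_0$ of at most $42k$ vertices that includes their ends, and
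\item a frame of $G^*:=G+F_0$ with at most $6k$ core vertices and at most
$258k$ active nodes,
\end{itemize}
with the following property. For every $Y$ with $W_0\subseteq Y\subseteq V(G)$,
any fill of $G[Y]$ can be turned in polynomial time into one that contains
$F_0$ and is no larger. In particular,
\begin{equation}\label{eq:shift}
\mf(G[Y])=|F_0|+\mf(G^*[Y]).
\end{equation}
\end{proposition}

\begin{proof}
Start with $F_0=W_0=\emptyset$, for which the property holds, and repeat the
following. Apply Lemma~\ref{lem:frame} to $G+F_0$ and $k$. If the frame has
more than $40|H|$ candidates, apply Lemma~\ref{lem:force}, add $H'$ to $F_0$,
and add $W$ to $W_0$. The property is preserved: first make a given fill
contain the old set $F_0$, and then apply Lemma~\ref{lem:force} to its other
pairs, which form a fill of $(G+F_0)[Y]$.

If $|F_0|$ ever exceeds $k$, or Lemma~\ref{lem:frame} reports that
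$\mf(G+F_0)>k$, then $\mf(G)>k$ by \eqref{eq:shift} with $Y=V(G)$. Otherwise,
within $k+1$ rounds we reach a frame with at most $40|H|\le120k$ candidates. By
Observation~\ref{obs:count}, it has at most $18k+240k$ active nodes.
\end{proof}

\section{Kernelization}\label{sec:kernel}

We now turn a frame with few active nodes into a graph with few twin classes.
Of the three conditions in Definition~\ref{def:frame}, only (F1) is needed from
here on. The first step removes most inactive nodes.

\begin{lemma}\label{lem:shrink}
Let $(T,\beta)$ be a tree decomposition of $G$ that satisfies (F1) and has
$a\ge1$ active nodes. In polynomial time one can compute a graph $G_1$ with
$\mf(G_1)=\mf(G)$, and a tree decomposition of $G_1$ with at most $2a$ nodes
that satisfies (F1) for the core $A\cap V(G_1)$.
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_\ell$ be the unions of the bags in the components of the
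forest of active nodes. Every adhesion at an inactive node is a clique, so
\eqref{eq:glue} gives $\mf(G)=\sum_i\mf(G[V_i])$.

Contract each component of the forest of inactive nodes to a single node, and
make the union of its bags a clique. This union meets each $V_i$ inside a
single adhesion, which was already a clique. So no graph $G[V_i]$ changes. Then
delete every inactive node of degree one, together with the vertices that occur
only in its bag. The resulting graph $G_1$ again satisfies
$\mf(G_1)=\sum_i\mf(G[V_i])$, and (F1) still holds. The $j$ remaining inactive
nodes are pairwise nonadjacent and have degree at least two. Hence
$2j\le a+j-1$, that is, $j<a$.
\end{proof}

The bags may still be large, and the free vertices may occupy many different
subtrees. The next lemma lets us rearrange these subtrees. The separator $S$ in
its statement need not be a clique, and optimal solutions may well add edges
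across it.

\begin{lemma}[Exchange of neighborhoods]\label{lem:swap}
Let $(L,S,R)$ be a partition of $V(G)$ with no edge between $L$ and $R$. Let
$b,b'\in S$ be two vertices, each adjacent to all other vertices of $S$. Obtain
$G'$ from $G$ by exchanging the neighborhoods of $b$ and $b'$ in $L$. Then
$\mf(G')=\mf(G)$.
\end{lemma}

\begin{proof}
The operation is its own inverse, so it suffices to prove $\mf(G')\le\mf(G)$.
Let $J=G+F$ for a minimum fill $F$.

\begin{claim}\label{clm:cross}
If an edge of $J$ joins $L$ to $R$, then both its ends are adjacent in $J$ to
$b$ and to $b'$.
\end{claim}

\begin{proof}
By symmetry, suppose that its end $u\in L$ is not adjacent to $b$ in $J$. Let
$C$ be the component of $J-N_J[b]$ containing $u$. Then $C\cap S=\emptyset$,
and $N_J(C)$ is a clique of $J$ because $b$ lies on no hole of $J$. Put
$C_L:=C\cap L$ and $K:=N_J(C)\setminus R$. Delete from $J$ all edges between
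$C_L$ and $R$. There is at least one such edge, and none of them belongs to
$G$. The resulting graph is glued from $J-C_L$ and $J[C_L\cup K]$ along the
clique $K$, so it is chordal. This contradicts the minimality of $F$.
\end{proof}

Move the ends of all such edges into $S$. We get a partition $(L',S',R')$ such
that $J$ has no edge between $L'$ and $R'$, and each of $b,b'$ is adjacent in
$J$ to all other vertices of $S'$. Obtain $J'$ from $J$ by exchanging the
neighborhoods of $b$ and $b'$ in $L$. By the claim, this is the same as
exchanging them in $L'$. The graph $J'$ contains $G'$ and has $|F|$ more edges,
so it remains to show that $J'$ is chordal.

We have $J'[S'\cup R']=J[S'\cup R']$, and transposing $b$ and $b'$ is an
isomorphism from $J'[L'\cup S']$ to $J[L'\cup S']$. So neither graph has a
hole. A hole of $J'$ must contain $b$ or $b'$, say $b$, since otherwise it is a
hole of $J$. The non-neighbors of $b$ on this hole form a nonempty path that
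avoids $S'$, and hence lies in $L'$ or in $R'$. The two neighbors of $b$ on the
hole are adjacent to that path. The whole hole therefore lies in $L'\cup S'$ or
in $S'\cup R'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sort}
Let $(T,\beta)$ be a tree decomposition of $G$ that satisfies (F1) for a core
$A$. In polynomial time one can compute a graph $G'$ with $\mf(G')=\mf(G)$ and
at most $|A|+2|V(T)|$ twin classes.
\end{lemma}

\begin{proof}
By (F1), a free vertex is adjacent exactly to the vertices with which it shares
a bag. So $G$ is determined by $G[A]$ and the subtrees $T_v$, and free vertices
with equal subtrees are twins.

Let $t$ be a child of $p$, and let $b,b'\in\beta(p)$ be free. A \emph{swap} at
$pt$ exchanges the parts of $T_b$ and $T_{b'}$, possibly empty, that lie in the
subtree rooted at $t$. The results are again subtrees, with the same tops as
before. In the graph, a swap exchanges the neighborhoods of $b$ and $b'$ in the
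set $L$ of vertices inside $pt$, and changes nothing else. By
Lemma~\ref{lem:swap} with $S=\beta(p)$, it preserves $\mf$.

Fix a linear order on the free vertices in which those with the same top are
consecutive. Process the edges of $T$ from the root downwards. At the edge
$pt$, use at most $|V(G)|$ swaps to make the free vertices of its adhesion an
initial segment of the free vertices of $\beta(p)$. These swaps change bags
only in the subtree rooted at $t$, so they do not disturb the edges processed
earlier. Let $G'$ be the final graph.

Suppose that $b'$ immediately follows $b$ in the order, that
$\tp(b)=\tp(b')$, and that $T_b\ne T_{b'}$. Then some edge $pt$ has both
vertices in $\beta(p)$ and exactly one of them in $\beta(t)$. By the
initial-segment property, this one is $b$, and it is the last free vertex of
the adhesion. Each edge of $T$ thus accounts for at most one such pair $b,b'$.
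There are at most $|V(T)|$ different tops, so the free vertices have at most
$|V(T)|+|E(T)|$ different subtrees.
\end{proof}

We can now assemble the kernel.

\twintheorem*

\begin{proof}
Apply Proposition~\ref{prop:main}, and return a fixed NO-instance if it reports
$\mf(G)>k$. Otherwise put $k':=k-|F_0|$. By \eqref{eq:shift}, the instance
$(G^*,k')$ is equivalent to $(G,k)$. If no node is active, then $G^*$ is glued
from cliques and hence chordal, and we return a fixed YES-instance. In the
remaining case, Lemmas~\ref{lem:shrink} and~\ref{lem:sort} give a graph with
the same optimum as $G^*$ and at most
\[
6k+2\cdot2\cdot258k=1038k
\]
twin classes.

View this graph as the blow-up of a weighted graph with one vertex per class.
No fill of cost at most $k'$ touches a vertex of weight greater than $k'$. By
Lemma~\ref{lem:blowup}, we may therefore shrink each larger class to $k'+1$
vertices. The result is described by the adjacency matrix of the classes and
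their sizes, which takes $\Oh(k^2)$ bits.
\end{proof}

\weightedtheorem*

\begin{proof}
Lower all weights greater than $k$ to $k+1$. If the graph has at most $k$
vertices, we are done. Otherwise its blow-up has polynomial size. Apply
Theorem~\ref{thm:twins} to the blow-up, and replace each twin class of the
output by one weighted vertex. Lemma~\ref{lem:blowup} gives the equivalence.
\end{proof}

\section{Graphs of Bounded Clique Number}\label{sec:sparse}

The kernel of Section~\ref{sec:kernel} adds and moves edges, so it need not
preserve sparsity. Here we delete vertices only. The pairs of $F_0$ are not
added to the output. We keep the set $W_0$ instead, which is enough to force
them.

\sparsetheorem*

\begin{proof}
Apply Proposition~\ref{prop:main}. Let $Y$ consist of $W_0$, the core vertices,
and all vertices in bags of active nodes. The free vertices of a bag form a
clique of $G^*$, and those not in $W_0$ form a clique of $G$. Hence
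\[
|Y|\le42k+6k+258\,\omega k.
\]

We show that a vertex $v\notin Y$ lies on no hole of $G^*$. Such a vertex is
free, and all its bags are cliques. Let $C$ be a component of
$G^*-N_{G^*}[v]$. By (F1), the subtrees of the vertices of $C$ avoid $T_v$.
Their union is connected, so it lies in one component of $T-V(T_v)$. Let
$\varepsilon$ be the edge joining this component to $T_v$. Every vertex of
$N_{G^*}(C)$ is adjacent both to $v$ and to a vertex of $C$, so it lies in the
adhesion of $\varepsilon$. That adhesion is contained in a bag of $v$ and is
therefore a clique. Thus $v$ witnesses no pair in $G^*$.

Deleting vertices creates no holes, so Observation~\ref{obs:nohole} applies to
the vertices not in $Y$ one after another. Together with \eqref{eq:shift}, it
gives
\[
\mf(G[Y])=|F_0|+\mf(G^*[Y])=|F_0|+\mf(G^*)=\mf(G).
\]
To lift a fill of $G[Y]$, first make it contain $F_0$ by
Proposition~\ref{prop:main}. Its other pairs form a fill of $G^*[Y]$, from
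which Observation~\ref{obs:nohole} extracts a fill of $G^*$. Adding $F_0$ back
gives a fill of $G$ that is no larger than the one we started with.
\end{proof}

Following the argument that Fomin, Philip and Villanger \cite{FPV15} use for
planar graphs, we obtain the answer to (Q3).

\begin{corollary}\label{cor:approx}
For every fixed $h$, \MFI{} has a polynomial-time
$\Oh(\log(2+\OPT))$-approximation on $K_h$-minor-free graphs.
\end{corollary}

\begin{proof}
We use two known results. Every $n$-vertex $K_h$-minor-free graph has a
$\frac23$-balanced separator of size at most $h^{3/2}\sqrt n$, which can be
found in polynomial time \cite{AST90}. On a subgraph-closed class with such
separators, generalized nested dissection produces a fill of size
$\Oh(n\log n)$ \cite{LRT79}.

We may assume that $G$ is not chordal. Let $k\ge1$ be the least integer for
which the algorithm of Theorem~\ref{thm:sparse} returns a set $Y$. Then
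$k\le\OPT$, and $|Y|=\Oh(k)$ because $\omega<h$. Compute a fill of $G[Y]$ of
size $\Oh(k\log(2+k))$, and lift it to $G$.
\end{proof}

\section{Concluding Remarks}

It remains open whether unweighted \MFI{} has a kernel with $\Oh(k)$ vertices
on general graphs. Theorem~\ref{thm:twins} reduces this to a question about
numbers: given a weighted instance on $\Oh(k)$ vertices, can its total weight
be brought down to $\Oh(k)$? The example in the introduction shows that a large
weight does not by itself decide which pairs an optimal solution adds.

We have made no effort to reduce the constants, which mostly come from the ten
gates per pair in Lemma~\ref{lem:force}. Nor do we know a lower bound matching
the $\Oh(k^2)$ bits of Theorem~\ref{thm:twins}. Lemma~\ref{lem:swap} applies to
core vertices as well, and a more thorough use of it might give a subquadratic
compression.

Finally, both reduction steps rely on the fact that chordal graphs are closed
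under gluing along cliques. Interval and proper interval graphs are not, and it
would be interesting to know whether the corresponding completion problems also
reduce to $\Oh(k)$ twin classes.

\end{document}
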